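\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\mean}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{\mathbf e}
\newcommand{\rr}{\operatorname{rr}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{AProposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf No closed form for two insurance lines with unordered claims,\\
nor for the $M/G/k$ queue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract:}
Explicit formulas for the joint survival function of two insurance lines with simultaneous
arrivals are known when the claims of one line dominate those of the other. We prove that this
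restriction cannot be removed. Call an expression a closed form if it is built from transforms
of the input by finitely many analytic functions and contour integrals, in any finite number of
variables. This allows repeated Wiener-Hopf factorization and the use of zeroes of kernels.
For Poisson arrivals and claims in a given cone, the transform of the survival function has a
closed form if and only if the claims in that cone are ordered. It has none for independent,
identically distributed claims in the two lines. By the same method, the mean waiting time in the
$M/G/k$ queue has no closed form for any $k\ge2$.

These statements hold near every stable input, and already for mixed Erlang distributions.
The proof compares the ranks of matrices of light-traffic derivatives.

\section{Introduction}

For one insurance line, or one server, the Pollaczek-Khinchine formula and Spitzer's identity
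\cite{Spitzer} express the quantities of interest in the input distribution, whatever that
distribution is. We ask whether such a formula exists for two lines that are hit by claims at
the same instants, and for a queue with several servers.

For two lines the answer is affirmative when the claims are ordered. Avram et al.\ \cite{APP}
treat proportional claims, and Badila et al.\ \cite{BBRW} treat ordered claims with Poisson
arrivals. Badila, Boxma and Resing \cite{BBR} allow renewal arrivals that are correlated with the
claims. Assuming ordered claims and a rational transform, they obtain the transform of the
survival function from two Wiener-Hopf factorizations. Without ordering, explicit results concern
particular distributions, as in Flatto and Hahn \cite{FH}. For general claims and Poisson arrivals
there is a functional equation \cite{Chan}, which can be reduced to a boundary value problem
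\cite{Baccelli,Cohen92,BVP}; see \cite{BBRW} for an account. That reduction involves conformal
mappings which depend on the claim distribution, and which must in turn be found from an integral
equation. The $M/G/k$ queue is in a similar state. Already for $k=2$ the known approaches lead to
integral equations \cite{Cohen82,KMST}, or require a rational transform and proceed case by case
\cite{Hokstad}.

It is widely believed that no general formula exists in either model, but we are not aware of a
proof. Kingman \cite{Kingman} explained why the algebra behind the single-server theory is not
available in higher dimensions. This blocks one method only. Gupta et al.\ \cite{Gupta} showed
that two moments of the service time do not determine the $M/G/k$ mean waiting time, even
approximately. Many quarter-plane walks have generating functions that satisfy no linear, or no
algebraic, differential equation \cite{KR,DHRS}. Such results do not exclude integral formulas, as
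the gamma function shows.

We exclude all formulas made of finitely many integrals and analytic functions
(Definition \ref{def:cf}). Theorem \ref{thm:ruin} states that ordering is exactly the condition
for the two-line model to have such a formula. Theorem \ref{thm:queue} states that the $M/G/k$
mean waiting time has none for $k\ge 2$.

The idea is to regard the survival probability as a function of the input, and to arrange its
mixed derivatives in a matrix. If there is a closed form, this matrix is extremely close to one
of small rank. On the other hand, the derivatives at zero load are piecewise polynomials in the
claim sizes, and their kinks can be used to produce a permutation matrix. The rank argument is
taken from the lower bound of Limaye, Srinivasan and Tavenas \cite{LST} for algebraic circuits of
constant depth, which builds on Nisan and Wigderson \cite{NW}. In particular, the use of relative
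rank with index sets of two incommensurable sizes is due to \cite{LST}. We adapt it to analytic
formulas and prove the version that we need.

Section \ref{sec:model} introduces the models and the notion of a closed form. Section
\ref{sec:dual} contains the light-traffic expansion, and Section \ref{sec:rank} the rank bound.
In Section \ref{sec:kernel} we extract the permutation matrix and prove the main result for two
lines. The many-server queue follows in Section \ref{sec:queue}. Two quadrature estimates are
deferred to the Appendix.

\section{Model description}\label{sec:model}

Fix a distribution $\beta$ on $[0,\infty)$ with mean one and a finite exponential moment. We call
a random variable with this law a \emph{phase}, and write $Y(m)$ for a sum of $m$ independent
phases. Exponential phases lead to mixed Erlang distributions, whose transforms are rational.
Constant phases lead to integer-valued distributions.

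Fix any $R>1$. Let $E$ be the Banach space of complex sequences $p=(p_m)$, indexed by
$m\in\mathbb N_0$ or $m\in\mathbb N_0^2$, with norm $\sum_m|p_m|R^{|m|}$. Its coordinate vectors
are denoted by $\ee_m$. A nonnegative $p\in E$ specifies the Poisson input of the following models.

\smallskip
\noindent\textbf{Model A (claims in a cone).} Two lines earn premium at rate one. Let $v,v'$ be
linearly independent vectors in $\mathbb N_0^2$. For each $m\in\mathbb N_0^2$, claim vectors
$Y(m_1)v+Y'(m_2)v'$ arrive at rate $p_m$, with $Y$ and $Y'$ independent. The model is
\emph{ordered} if $(v_1-v_2)(v_1'-v_2')\ge0$, that is, if the same line always pays the larger
claim.

\smallskip
\noindent\textbf{Model B (i.i.d.\ claims).} This is Model A with $v=(1,0)$, $v'=(0,1)$ and rates
$p_{m_1}p_{m_2}$, where $p$ is indexed by $\mathbb N_0$. The two claims of one arrival are then
independent and identically distributed.

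\smallskip
\noindent\textbf{Model C (the $M/G/k$ queue).} Customers with service time $Y(m)$ arrive at rate
$p_m$. They are served by $k$ servers in order of arrival.

\smallskip
We call $p\ge0$ \emph{stable} if the load of each line is below one in Models A and B, and if the
total load is below $k$ in Model C.

In Models A and B let $F(u)$ be the probability that both lines survive forever, given the
initial capital $u=(u_1,u_2)$. We study
\[\Psi(p)=\mean F(U),\]
where the random capital $U\ge0$ has a fixed law with a finite exponential moment. A constant $U$
gives a single value of $F$. Independent exponential components with rates $s_1,s_2>0$ give the
Laplace-Stieltjes transform $\psi(s_1,s_2)$ of $F$. In Model C, $\Psi(p)$ is the stationary mean
waiting time.

\begin{Definition}\label{def:cf}
Let $p^*$ be stable. A \emph{formula} at $p^*$ consists of a ball $\mathcal B\subset E$ centred at
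$p^*$, constants $C,\delta>0$, and a finite sequence of bounded holomorphic functions $f_j(z,p)$
on $\Omega_j\times\mathcal B$, with $\Omega_j\subset\mathbb C^{d_j}$ open. Each $f_j$ is of one of
three kinds.
\begin{itemize}
\item[(i)] $f_j$ is linear in $p$.
\item[(ii)] $f_j(z,p)=\Phi_z(f_{i_1}(z,p),\dots,f_{i_l}(z,p))$ with $i_1,\dots,i_l<j$. The
function $\Phi_z$ does not depend on $p$. It is holomorphic and bounded by $C$ within distance
$\delta$ of every value taken by its argument.
\item[(iii)] $f_j(z,p)=\int f_i(\zeta,p)\,\kappa_z(\de\zeta)$ with $i<j$. The complex measure
$\kappa_z$ does not depend on $p$. It is carried by points at distance at least $\delta$ from the
complement of $\Omega_i$, and $\int e^{\delta|\zeta|}|\kappa_z|(\de\zeta)\le Ce^{C|z|}$.
\end{itemize}
We say that $\Psi$ has a \emph{closed form} at $p^*$ if, for some formula, the last function
depends on $p$ alone and equals $\Psi(p)$ for all finitely supported $p\ge0$ near $p^*$.
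\end{Definition}

\begin{Remark}
Steps of kind (i) supply the arrival rate and the moments, generating functions and transforms of
the input. Kind (ii) covers arithmetic, exponentials, logarithms and arbitrary special functions,
away from their singularities. Kind (iii) covers substitutions, derivatives and integrals over
compact contours, with arbitrary kernels. By Cauchy's formula one can then form Wiener-Hopf
factors, take sums and products over the zeroes of a kernel inside a contour, and compose or
invert functions obtained earlier. Unbounded contours are allowed if, in some parametrization,
the integrand is holomorphic in a strip and decays exponentially. For algebraic decay along the
imaginary axis one uses $s=i\sinh\xi$. There is no bound on the number of steps or variables.

The definition does not allow passing to the limit in an iteration. Nor does it allow solving an
integral equation, or a system of unbounded size, whose coefficients depend on $p$.
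\end{Remark}

\section{Duality and light traffic}\label{sec:dual}

Each model has a workload process $V$, whose coordinates decrease at rate one until they reach
zero. In Models A and B an arrival adds its claim vector to $V$, and in steady state
$F(u)=\prob(V\le u)$ componentwise \cite[Lemma 1]{BBRW}. In Model C an arrival adds its service
time to the smallest coordinate. Hence $\Psi=\mean f(V)$, where $f(w)=\prob(U\ge w)$ in Models A
and B, and $f(w)=\min_iw_i$ in Model C.

Consider a finite set $I$ of arrivals in Model A or C. Let $y$ be the vector of their phase
totals, two per arrival in Model A and one in Model C. Suppose that arrival $i$ occurs at time
$-t_i$. Let $V^J$ be the workload at time $0$ generated by the arrivals in $J\subset I$ alone. The
\emph{kernel} of order $q=|I|$ is
\begin{equation}\label{eq:kernel}
T(y)=\int_{(0,\infty)^I}\ \sum_{J\subset I}(-1)^{|I\setminus J|}f(V^J)\,\de t .
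\end{equation}
Let $\bar y$ be the total work of these arrivals. A single server receiving all of this work would
be idle at some moment in every interval longer than $\bar y$. At such a moment the system is
empty, whichever $J$ is taken. So an arrival with $t_i>\bar y$ has no influence, and the integral
may be restricted to $[0,\Theta]^I$ for any $\Theta>\bar y$. In particular $T$ grows at most
polynomially.

In Model B the kernel of order $2q$ is $1/q!$ times the sum of the Model A kernels over all ways of
arranging $y_1,\dots,y_{2q}$ into a list of $q$ ordered pairs. Part (b) below is the usual
light-traffic formula, cf.\ Reiman and Simon \cite{RS}.

\begin{Proposition}\label{prop:lt}
{\rm(a)} For stable $p^*$, the function $\Psi$ extends to a bounded holomorphic function on a
neighbourhood in $E$ of the segment from $0$ to $p^*$.

{\rm(b)} The mixed derivative of $\Psi$ at $0$ in the directions $\ee_{m_1},\dots,\ee_{m_q}$ equals
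$\mean\,T(Y(m))$. Here $m=(m_1,\dots,m_q)$, and the coordinates of $Y(m)$ are independent.
\end{Proposition}

\begin{proof}
Model B follows from Model A by substituting $p\otimes p$, so we consider Models A and C. Put
$\mathcal V(w)=\sum_ie^{\eta w_i}$, and let $\mathcal X$ be the space of measurable functions $g$
with norm $\sup|g|/\mathcal V$. For small $\eta>0$, the operator $K_m$ describing an arrival of
type $m$ has norm at most $R^{|m|}$ on $\mathcal X$. The generator
$\mathcal A_p=\mathcal A_0+\sum_mp_m(K_m-1)$ is therefore a bounded perturbation of the drift. By
the Dyson series, the transition operator $\mathcal P_p$ over one time unit is an entire function
of $p$, and $\mathcal P_p1=1$.

On the segment, stability gives $\mathcal A_p\mathcal V\le-c\mathcal V+C$ with $c>0$ if $\eta$ is
small. In Model C one uses $e^{\eta\min_iw_i}\le\mathcal V(w)/k$. From any bounded set the empty
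state is occupied after a fixed time with probability bounded below. Hence $\mathcal P_p$ is
$\mathcal V$-uniformly ergodic \cite[Chapter 16]{MT}, and so it has spectral radius below one on
$\mathcal X$ modulo constants. This property persists under small perturbations of $p$. Thus
$\mathcal P_p^\Theta f(0)$ converges uniformly near the segment as the integer $\Theta\to\infty$,
which proves (a).

The derivative of $\mathcal P_p^\Theta f(0)$ at $p=0$ is the expectation of \eqref{eq:kernel}
restricted to $[0,\Theta]^I$. Letting $\Theta\to\infty$ gives (b).
\end{proof}

For two lines the kernel can be computed. The proof uses a decomposition that is familiar from
parking functions, see \cite{KY}.

\begin{Lemma}\label{lem:chain}
In Model A with constant capital $u$, let the claim vectors be $(a_i,b_i)$, $i\in I$. Put
$a_J=\sum_{i\in J}a_i$, $b_J=\sum_{i\in J}b_i$ and $\mu(J)=\max(a_J-u_1,b_J-u_2,0)$. Then
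\begin{equation}\label{eq:chain}
T=\sum_{\emptyset=J_0\subsetneq\dots\subsetneq J_l\subset I}(-1)^l\,
\bigl(-\mu(J_l)\bigr)^{|I\setminus J_l|}
\prod_{i=1}^l\bigl(\mu(J_i)-\mu(J_{i-1})\bigr)^{|J_i\setminus J_{i-1}|}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $V^{I'}\le u$ if and only if $\max_{i\in J}t_i\ge\mu(J)$ for all nonempty $J\subset I'$.
For $J\subset I'$ and $t\in[\mu(J),\Theta]^{I'\setminus J}$, call $J'\supset J$ \emph{violating} if
$t_i<\mu(J')$ for all $i\in J'\setminus J$. Since $\mu$ is increasing, unions of violating sets are
violating. Let $g(J)$ be the volume of the set of $t$ for which only $J$ itself is violating.
Splitting according to the largest violating set gives
\[(\Theta-\mu(J))^{|I'\setminus J|}=\sum_{J\subset J'\subset I'}
(\mu(J')-\mu(J))^{|J'\setminus J|}\,g(J').\]
Solve this triangular system for $g(\emptyset)$. The result is \eqref{eq:chain}, with $I'$ in
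place of $I$ and $\Theta-\mu(J_l)$ in place of $-\mu(J_l)$. Now multiply by
$(-\Theta)^{|I\setminus I'|}$ and sum over $I'\subset I$.
\end{proof}

From here on, $T$ denotes the kernel for $U=0$ in Models A and B. In all three models, $T$ is a
homogeneous polynomial, of a degree $r$ depending only on the order, on each chamber of a finite
arrangement of rational hyperplanes through the origin. We call these hyperplanes \emph{walls}.
For two lines this is read off from \eqref{eq:chain}, and the walls are $a_J=b_J$. For Model C it
holds because \eqref{eq:kernel} integrates piecewise linear functions over the fibres of finitely
many rational polyhedral cones.

\begin{Lemma}\label{lem:smooth}
For each chamber there is a polynomial $\tilde P$ of degree at most $r$, whose part of degree $r$
equals $T$ on that chamber, with the following property. Let $m$ be an integer point of the
chamber with $N\le|m|\le N^C$, at distance at least $c\sqrt{N|m|}$ from all walls and coordinate
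hyperplanes. Then the derivative in Proposition \ref{prop:lt}(b) equals
$\tilde P(m)+O(e^{-c'N})$ as $N\to\infty$, with $c'>0$.
\end{Lemma}

\begin{proof}
If $|u|$ is small compared with the distance from $y$ to those hyperplanes, then by
\eqref{eq:chain} the kernel for capital $u$ is a homogeneous polynomial $P(y,u)$ of degree $r$,
with $P(y,0)=T(y)$. In Model C there is no $u$. Put $\tilde P(m)=\mean P(Y(m),U)$. Since
$\mean Y(i)^j$ is a polynomial in $i$ with leading term $i^j$, the polynomial $\tilde P$ has the
stated form. By Bernstein's inequality, $|Y(m)-m|+|U|$ exceeds a fixed small multiple of
$\sqrt{N|m|}$ with probability exponentially small in $N$. Polynomial growth and the
Cauchy-Schwarz inequality complete the proof.
\end{proof}

\section{A rank bound for closed forms}\label{sec:rank}

Let $(n_+,n_-)$ run through the pairs of consecutive Fibonacci numbers, and put $n=n_++n_-$. The
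two numbers are coprime, and their ratio has an irrational limit. Hence for every $D$ there is
$\eta_D>0$ such that, for all large $n$,
\begin{equation}\label{eq:dio}
|in_+-jn_-|\ge2\eta_Dn\qquad\text{whenever } i,j\ge0,\ 0<i+j<D.
\end{equation}

A \emph{test} of order $q\ge n$ and size $N$ consists of $q$ \emph{slots}. There are $n_-$ row
slots with $N^{n_+}$ indices each, and $n_+$ column slots with $N^{n_-}$ indices each. The other
slots have a single index. Every index of every slot is assigned a direction $\ee_m$ with
\[|m|\le L:=N^{8n}.\]
Let $\mathcal S$ be a set of slots and $g$ a holomorphic function of $p$. Choose one index in each
slot of $\mathcal S$, and differentiate $g$ in the corresponding directions. These derivatives
form a matrix $\partial_{\mathcal S}g(p)$, whose rows are labelled by the choices in the row slots
and whose columns by those in the column slots. When $\mathcal S$ contains all slots we write
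$\partial g(p)$. This is a square matrix of order $N^{n_+n_-}$.

The \emph{relative rank} $\rr$ of a matrix is its rank divided by the square root of its number of
entries. It is at most one, subadditive, and multiplicative under Kronecker products. Let
$\|\mathcal S\|$ count the row and column slots in $\mathcal S$. The rank is at most the smaller
dimension, so \eqref{eq:dio} gives
\begin{equation}\label{eq:imb}
\rr\,\partial_{\mathcal S}g\le N^{-\eta_Dn}\qquad\text{if }0<\|\mathcal S\|<D .
\end{equation}
Distances between matrices are always measured entrywise.

\begin{Proposition}\label{prop:rank}
Suppose that $\Psi$ has a closed form at a stable $p^*$. Then for all large $n$ and every $q\ge n$
there is a constant $C$ such that, for every test of order $q$, the matrix $\partial\Psi(0)$ is
within $e^{-L}$ of a matrix of rank at most $CN^{n_+n_--n}$.
\end{Proposition}

\begin{proof}
Constants called $C$ may depend on the formula and on $n$ and $q$, but not on the test or its
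size. Let $\mathcal B'$ be the ball concentric with $\mathcal B$ with half its radius. For
$K\ge L$, Cauchy's estimates bound all entries of $\partial_{\mathcal S}f_j(z,p)$ by $e^{CK}$ on
$\Omega_j\times\mathcal B'$. We prove the following by induction on $j$.

\smallskip
\emph{There is an exponent $\gamma_j\ge0$, depending only on the formula, with this property. For
every $g>0$ there is $D$ such that, for all large $n$, and for $\|\mathcal S\|\ge D$, $K\ge L$,
$|z|\le K$ and $p\in\mathcal B'$, the matrix $\partial_{\mathcal S}f_j(z,p)$ is within $e^{-K}$ of
a matrix of relative rank at most $CK^{\gamma_j}N^{-gn}$.}

\smallskip
For a step of kind (i), take $D=2$. The matrix is then zero.

For kind (ii), let $D'$ serve for $g$ and for all earlier functions. By the chain rule,
$\partial_{\mathcal S}f_j$ is a sum of at most $C$ terms. Each term is a bounded scalar times a
Kronecker product of matrices $\partial_{\mathcal S'}f_i$, where $\mathcal S'$ runs through the
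blocks of a partition of $\mathcal S$. Suppose that one block has $\|\mathcal S'\|\ge D'$. Replace
its factor by the approximation given by the induction hypothesis, used with $CK$ in place of $K$.
The error is then as small as required, and the other factors have relative rank at most one. If
there is no such block, then at least $\|\mathcal S\|/D'$ factors satisfy \eqref{eq:imb} with
$D'$. The term then has relative rank at most $N^{-gn}$ as soon as
$\|\mathcal S\|\ge gD'/\eta_{D'}$. So $\gamma_j=\max_{i<j}\gamma_i$ will do.

For kind (iii), differentiate under the integral sign. By Proposition \ref{prop:quad}(a),
$\partial_{\mathcal S}f_j(z,p)$ is within $e^{-2K}$ of a linear combination of at most $CK^{3d_i}$
matrices $\partial_{\mathcal S}f_i(\zeta,p)$, with $|\zeta|\le CK$ and total weight at most
$e^{CK}$. Apply the induction hypothesis to each of them, again with a multiple of $K$. This gives
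$\gamma_j=\gamma_i+3d_i$ and completes the induction.

By continuity, the last function of the formula equals $\Psi$ at all $p\ge0$ near $p^*$. The two
therefore have the same derivatives at $p^*$ in the directions $\ee_m$, and so they coincide near
$p^*$. By Proposition \ref{prop:lt}(a), the matrix $\partial\Psi(tp^*)$ is holomorphic in $t$ and
bounded by $e^{CL}$ on a fixed complex neighbourhood of $[0,1]$. Proposition \ref{prop:quad}(b)
approximates its value at $t=0$ by a combination of at most $CL$ values with $t$ near $1$. Let
$\gamma$ be the exponent of the last function. For every $g$ and all large $n$, it follows that
$\partial\Psi(0)$ is within $e^{-L}$ of a matrix of relative rank at most
$CL^{\gamma+1}N^{-gn}$. Since $\gamma$ does not depend on $g$, we may take $g=8\gamma+9$.
\end{proof}

\section{Analysis of the light-traffic kernel}\label{sec:kernel}

Subsection \ref{sub:prep} defines an iterated jump of the kernel across $n$ walls. Subsection
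\ref{sub:perm} shows that a nonzero jump contradicts Proposition \ref{prop:rank}. Subsection
\ref{sub:main} computes the jump for two lines.

\subsection{Preparations}\label{sub:prep}

Suppose that we are given rational linear forms $x_1,\dots,x_n$ in $y$, and coordinates
$y_{\nu_1},\dots,y_{\nu_n}$ belonging to different directions of differentiation, such that
$\partial x_i/\partial y_{\nu_j}=1_{\{i=j\}}$. Put
\[S_j=x_1+\dots+x_j,\qquad \mathcal F=\{y:\ x_1=\dots=x_n=0\}.\]
For $H\in\mathcal F$, write $H+x$ for the point obtained by adding $x_j$ to coordinate $\nu_j$ of
$H$, for each $j$. A rational point $H\in\mathcal F$ with positive coordinates is \emph{generic}
if every wall through it contains $\mathcal F$.

Define \emph{heights} $h_j\in\{0,\dots,n-1\}$ by $h_j\equiv jn_+\pmod n$. Then $h_0=h_n=0$, the
heights $h_1,\dots,h_n$ are distinct, and each difference $h_j-h_{j-1}$ equals $n_+$ or $-n_-$.
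The \emph{leading index} of a nonzero form $\sum_jw_jS_j$ is the $j$ of greatest height with
$w_j\ne0$.

Fix a generic $H$. For $\epsilon\in\{-1,1\}^n$, the points $H+x$ with
$S_j=\epsilon_j\eta^{n-h_j}$ lie in a single chamber $\mathcal C_\epsilon$ for all small $\eta>0$.
At these points a form with leading index $j$ has the sign of $w_j\epsilon_j$. Let $P_\epsilon$ be
the polynomial that equals $T$ on $\mathcal C_\epsilon$. The \emph{jump} of $T$ is
\[Q=\sum_\epsilon\epsilon_1\cdots\epsilon_nP_\epsilon .\]
We say that $T$ \emph{jumps} if $Q\ne0$ for some choice of the forms and of $H$. Small changes of
$H$ within $\mathcal F$ do not affect $Q$.

\begin{Lemma}\label{lem:sign}
Suppose that near $H$ the function $T$ is a finite sum of terms. Each term is a polynomial in $y$
and in $|\ell_1|,\dots,|\ell_s|$, where $s\le n$ and the $\ell_i$ are nonzero linear forms in $x$
that may depend on the term. For the terms with $s=n$, consider the coefficients of
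$|\ell_1|\cdots|\ell_n|$, evaluated at $H$. If these are nonzero and of the same sign, and if one
term has $\ell_j$ proportional to $S_j$ for all $j$, then $Q\ne0$.
\end{Lemma}

\begin{proof}
Normalize the sign of each $\ell_i$ so that its leading coefficient is positive, and let $j(i)$ be
its leading index. Then $|\ell_i|=\epsilon_{j(i)}\ell_i$ on $\mathcal C_\epsilon$. A monomial
survives the signed sum over $\epsilon$ only if it contains every $\epsilon_j$ to an odd power.
This requires that $s=n$, that $i\mapsto j(i)$ is a bijection, and that every $|\ell_i|$ occurs.
So the part of $Q(H+x)$ of degree $n$ in $x$ is a nonempty sum of products
$\ell_1\cdots\ell_n$ with coefficients of one sign. All these products are positive at
$S_j=\eta^{n-h_j}$.
\end{proof}

\subsection{A permutation matrix}\label{sub:perm}

\begin{Proposition}\label{prop:perm}
If for all large $n$ some kernel jumps, then $\Psi$ has no closed form at any stable $p^*$.
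\end{Proposition}

\begin{proof}
Suppose that there is a closed form, and fix $n$ so large that Proposition \ref{prop:rank}
applies. Take a kernel that jumps. After moving $H$ slightly and rescaling, we may assume that $H$
is an integer point and that $x\mapsto Q(H+x)$ is not zero. We let $N\to\infty$, and put
\[\omega_l=N^{3n+3+3l},\qquad\tau_j=\omega_{h_j}/N,\qquad A=N^{6n+3}.\]

\emph{Step 1: the indices.} Call the slot containing $y_{\nu_j}$ slot $j$. Make it a row slot if
$h_j>h_{j-1}$, and a column slot otherwise. An index of slot $j$ is a string of digits
$\xi_{j,l}\in\{0,\dots,N-1\}$, one for each \emph{level} $l$ with
$\min(h_{j-1},h_j)\le l<\max(h_{j-1},h_j)$. The numbers of slots and indices are those of a test.
Put $x_j=\pm\sum_l\xi_{j,l}\omega_l$, with the plus sign for row slots. Collecting digits level by
level gives
\[S_j=\sum_lS_{j,l}\,\omega_l,\qquad S_{j,l}\in\mathbb Z,\quad|S_{j,l}|\le nN.\]
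Call $j$ \emph{matched} if $S_{j,l}=0$ for all $l\ge h_j$. The slots that carry a given level
alternate between row and column slots, beginning with a row slot and ending with a column slot.
So all $j$ are matched if and only if each column digit repeats the preceding digit on its level.
The indicator of this event is a permutation matrix $\Pi$.

\emph{Step 2: the tests.} For $\theta\in\{\pm1,\dots,\pm(r+1)\}^n$, define $x'$ through
$S_j'=S_j+\theta_j\tau_j$, and put $m=AH+x'$. Since $x_j'-x_j$ depends only on $\theta$, the
direction in each slot depends only on the index of that slot. Also $|m|\le L$ for large $N$. So
every $\theta$ defines a test. Let $M_\theta$ be its matrix $\partial\Psi(0)$.

Since $|x'|=o(A)$, the point $m$ is at distance of order $A$ from the coordinate hyperplanes and
from the walls that do not contain $\mathcal F$. Every other wall is the zero set of a form
$\sum_jw_jS_j$ with integer coefficients. At $m$ this form equals
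\begin{equation}\label{eq:scales}
\sum_l\Bigl(\sum_jw_jS_{j,l}\Bigr)\omega_l+\sum_jw_j\theta_j\tau_j .
\end{equation}
The brackets are integers of size $O(N)$, and $N^2\omega_{h_j-1}=\tau_j=\omega_{h_j}/N$. Hence the
nonzero term of largest scale in \eqref{eq:scales} exceeds all others by a factor of order at
least $N$. Such a term exists because no $\theta_j$ vanishes. So $m$ is at distance at least
$cN^{3n+2}=c\sqrt{NA}$ from all walls, and Lemma \ref{lem:smooth} applies. We need two facts about
the chamber that contains $m$.

\begin{itemize}
\item[(a)] If all $j$ are matched, this chamber is $\mathcal C_\epsilon$ with
$\epsilon_j=\operatorname{sgn}\theta_j$. Indeed, let $j$ be the leading index of the form. The
brackets vanish for $l\ge h_j$, so the dominant term is $w_j\theta_j\tau_j$.
\item[(b)] Otherwise, let $j$ be the unmatched index of least height. Then the chamber does not
depend on $\theta_j$, because $w_j\theta_j\tau_j$ is never the dominant term. This is clear if $j$
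is not the leading index. If it is, then all other indices occurring in the form are matched. So
for $l\ge h_j$ the bracket equals $w_jS_{j,l}$, and one of these numbers is nonzero.
\end{itemize}

\emph{Step 3: finite differences.} Let $\tilde P_\epsilon$ be the polynomial of Lemma
\ref{lem:smooth} for $\mathcal C_\epsilon$, and put
$\tilde Q=\sum_\epsilon\epsilon_1\cdots\epsilon_n\tilde P_\epsilon$. Its part of degree $r$ is
$Q$, so $\tilde Q(AH+x)$ is a nonzero polynomial in $A$ and $S_1,\dots,S_n$. Choose a monomial
$S^\alpha$ of largest total degree whose coefficient $b(A)$ is a nonzero polynomial in $A$. With
$\Delta_j$ the forward difference of step $\tau_j$ in $S_j$, we have
\[\Delta_1^{\alpha_1}\cdots\Delta_n^{\alpha_n}\tilde Q(AH+x)=\alpha!\,\tau^\alpha b(A)=:\Gamma .\]
The number $\Gamma$ does not depend on $x$, and $|\Gamma|$ is bounded away from zero for large
$N$.

By Lagrange interpolation there are constants $c_j(\theta)$, independent of $N$, such that every
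polynomial $P$ of degree at most $r$ satisfies
\[\Delta_j^{\alpha_j}P(S_j)=\sum_{\theta=1}^{r+1}c_j(\theta)P(S_j+\theta\tau_j)
=-\sum_{\theta=1}^{r+1}c_j(-\theta)P(S_j-\theta\tau_j).\]
Form the matrix $M=\sum_\theta c_1(\theta_1)\cdots c_n(\theta_n)M_\theta$, and replace each entry
of $M_\theta$ by the value of its polynomial $\tilde P$. In case (a) the resulting entry is
$\Gamma$. In case (b) the sum over $\theta_j$ involves a single polynomial, and it vanishes.
Therefore
\[M=\Gamma\,\Pi+O(e^{-c'N}).\]
The number of tests is independent of $N$. By Proposition \ref{prop:rank}, $M$ is thus within
$Ce^{-L}$ of a matrix of rank at most $CN^{n_+n_--n}$, which is singular for large $N$. But every
matrix of order $N^{n_+n_-}$ within $O(e^{-c'N})$ of $\Gamma\Pi$ is invertible for large $N$. This
is a contradiction.
\end{proof}

\subsection{The main result}\label{sub:main}

\begin{Theorem}\label{thm:ruin}
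Let $p^*$ be any stable input, and let $s_1,s_2>0$.
\begin{itemize}
\item[(a)] In Model A, $\psi(s_1,s_2)$ has a closed form at $p^*$ if and only if the model is
ordered.
\item[(b)] In Model B, $\psi(s_1,s_2)$ has no closed form at $p^*$.
\item[(c)] In Model B and in the unordered Model A, no value $F(u_1,u_2)$ with $u_1,u_2\ge0$ has a
closed form at $p^*$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Ordered claims.} Say that line 1 pays the larger claim, and let $\rho_1,\rho_2$ be the
loads. Let $\lambda$ be the arrival rate and $(B^{(1)},B^{(2)})$ a claim vector, and put
\[\varphi(s_1,s_2)=s_1+s_2-\lambda\bigl(1-\mean e^{-s_1B^{(1)}-s_2B^{(2)}}\bigr).\]
By \cite[Section 3]{BBRW},
\[\psi(s_1,s_2)=\frac{(1-\rho_1)s_1}{\varphi(s_1,s_2)}\Bigl(1-\frac{s_2}{\hat s}\Bigr),\]
where $\hat s$ is the zero of $\varphi(s_1,\cdot)$ in $[-s_1,0)$. This zero is simple, since the
derivative is at least $1-\rho_2$ there. For $p$ near $p^*$ it is the integral of
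$z\,\partial_z\varphi(s_1,z)/(2\pi i\,\varphi(s_1,z))$ over a fixed small circle. As $\varphi$ is
affine in $p$ and $\varphi(s_1,s_2)>0$, this is a closed form.

For the remaining statements it suffices, by Proposition \ref{prop:perm}, to find a kernel that
jumps.

\emph{Model A, unordered.} Say that $v_1>v_2$ and $v_1'<v_2'$. Take $2n$ claims, grouped in $n$
pairs, and write $D_J=a_J-b_J$. Let $x_j=D_J/(v_1-v_2)$, where $J$ is the $j$th pair. Let
$y_{\nu_j}$ be the phase total that multiplies $v$ in the first claim of that pair. Since the model
is unordered, $\mathcal F$ contains positive points. Fix a generic $H$, and call a nonempty set
$J$ \emph{resonant} if $D_J(H)=0$. The resonant sets are exactly the unions of pairs.

In \eqref{eq:chain} we have $\mu(J)=\frac12(a_J+b_J)+\frac12|D_J|$. Near $H$ this is linear in $y$
unless $J$ is resonant. Group the chains in \eqref{eq:chain} according to their resonant members.
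There are at most $n$ of these, so the groups are terms as in Lemma \ref{lem:sign}.

Consider a group with $n$ resonant members $I_1\subset\dots\subset I_n=I$, and put
$I_0=\emptyset$. Each $I_j\setminus I_{j-1}$ is a pair $\{i,i'\}$. A chain passes from $I_{j-1}$ to
$I_j$ directly or through one intermediate set. The sum over the group is therefore
$\prod_j\phi_j$, where
\[\phi_j=-\bigl(\mu(I_j)-\mu(I_{j-1})\bigr)^2+\sum_{l\in\{i,i'\}}
\bigl(\mu(I_{j-1}\cup\{l\})-\mu(I_{j-1})\bigr)\bigl(\mu(I_j)-\mu(I_{j-1}\cup\{l\})\bigr).\]
Treat $z_j=\frac12|D_{I_j}|$ as separate variables, with $z_0=0$, and evaluate everything else at
$H$. With $\sigma=a_i+a_{i'}=b_i+b_{i'}$ and $\mu_l=\max(a_l,b_l)$, we get
\[\phi_j=-(\sigma+z_j-z_{j-1})^2+\sum_{l\in\{i,i'\}}(\mu_l-z_{j-1})(\sigma+z_j-\mu_l).\]
The coefficient of $z_{j-1}z_j$ in $\phi_j$ is zero. The coefficient of $z_j$ is
\begin{equation}\label{eq:amp}
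\mu_i+\mu_{i'}-2\sigma=-\min(a_i,b_i)-\min(a_{i'},b_{i'})<0 .
\end{equation}
To form $z_1\cdots z_n$, the factor $\phi_n$ must supply $z_n$, and it then cannot supply
$z_{n-1}$. So $\phi_{n-1}$ must supply $z_{n-1}$, and so on. The coefficient of $z_1\cdots z_n$ is
thus the product of the numbers \eqref{eq:amp}, and has sign $(-1)^n$ for every group. The group
that takes the pairs in their natural order has $D_{I_j}$ proportional to $S_j$. By Lemma
\ref{lem:sign} the kernel jumps.

\emph{Model B.} Take $4n$ coordinates in $n$ blocks of four. Put
$x_j=y_{j1}+y_{j2}-y_{j3}-y_{j4}$ and $y_{\nu_j}=y_{j1}$. The kernel is a positive combination of
expressions \eqref{eq:chain}, one for each arrangement of the coordinates into $2n$ claim vectors.
At a generic $H$, a set $J$ is resonant only if it consists of whole blocks and $D_J$ is a signed
sum of their $x_j$. So a chain again has at most $n$ resonant members. If it has $n$, then each of
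them adds one block, that is, two claims with total difference $\pm x_j$. The computation above
applies without change and gives the sign $(-1)^n$. The claim vectors $(y_{j1},y_{j3})$ and
$(y_{j2},y_{j4})$, in their natural order, give the forms $S_j$. So this kernel jumps too.
\end{proof}

\begin{Remark}
The proof shows why the solvable cases escape. For ordered claims $D_J$ never changes sign, so
there are no walls. For independent lines every claim has $\min(a_i,b_i)=0$, so \eqref{eq:amp}
vanishes. On the other hand, $v=(j+1,j)$ and $v'=(j,j+1)$ give an unordered model for every $j$.
An arbitrarily small relative departure from ordering therefore rules out a closed form.
\end{Remark}

\begin{Remark}
With exponential phases, Models A and B are special cases of the model of \cite{BBR}, and they
satisfy its rationality assumption. A closed form for that model without the ordering assumption
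would restrict to a closed form for them. The same argument applies to any number of lines that
includes an unordered pair as in Model A.
\end{Remark}

\section{The many-server queue}\label{sec:queue}

We first treat two servers. Take customers $1,\dots,n$ and $1',\dots,n'$, with $n\ge2$, and put
$x_j=y_j-y_{j'}$ and $y_{\nu_j}=y_j$. Since $S_n$ has the least height, we begin with the
hyperplane $S_n=0$.

Let $y$ be on this hyperplane. Choose an ordering $\pi$ of the unprimed customers and an ordering
$\pi'$ of the primed ones. Let $c_1\le\dots\le c_{2n-2}$ be the proper partial sums of the service
times in the two lists, merged in increasing order, and let $c_{2n-1}$ be the common total. Define
\begin{equation}\label{eq:G}
G(y)=\sum_{\pi,\pi'}\vol\{0<u_2<\dots<u_{2n-1}:\ u_i<c_i\text{ for all }i\}.
\end{equation}

\begin{Lemma}\label{lem:wall}
Let $k=2$. Let $y^0$ be a positive point with $S_n=0$ whose coordinates satisfy no other rational
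linear relation. Near $y^0$, extend $G$ off the hyperplane as a polynomial. Then
$T-\frac1{12}G\,|S_n|^3$ is three times continuously differentiable near $y^0$.
\end{Lemma}

\begin{proof}
Restrict \eqref{eq:kernel} to $[0,\Theta]^I$, with $\Theta$ large and rationally independent of
$y^0$. The terms with $J\ne I$ are piecewise polynomials in $\Theta$ and a proper subset of the
coordinates, so they are polynomials near $y^0$. The remaining term is the integral of the waiting
time of a tagged customer who arrives at time $0$, after all $2n$ others.

Let a customer who finds both servers idle choose one by a fair coin. Split the integral according
to who is served by which server, who waits, and the order of all \emph{epochs}. The epochs are
$0$, $-\Theta$, the arrival times and the departure times. On each piece, a departure time is an
arrival time plus the service times of a run of consecutive customers. So the piece is a polytope
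defined by inequalities between epochs, and the integrand is linear on it.

Consider a point of such a polytope for $y=y^0$, and the inequalities that are tight there. Suppose
that they can all be kept tight, as $y$ varies, by an affine shift of the arrival times. Then the
integral against a smooth cut-off near this point is smooth in $y$. If they cannot, some rational
combination of them is free of arrival times and not identically zero. It vanishes at $y^0$, so it
is a nonzero multiple of $S_n$.

Each tight inequality equates two epochs. The combination therefore describes a closed path on the
time axis, which runs equally often forwards through each unprimed service interval and backwards
through each primed one. A closed path crosses each point equally often in both directions. So at
almost every time equally many primed and unprimed customers are in service. There are two
servers, and no proper subsums of $y^0$ agree. Hence one server serves all unprimed customers and
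the other all primed ones, from the same instant and without interruption.

By a partition of unity, only the neighbourhood of these schedules matters. Fix the two lists
$\pi,\pi'$. The two assignments of lists to servers have probability $\frac12$ each, and we combine
them. Fix also which of the customers, other than the first of each list, do not wait. Let
$g_i\ge0$ be the idle periods that precede these customers. Let $d$ be the difference between the
starting times of the two lists, and $d'$ the difference between their finishing times. Then
\[d'=d+z,\qquad z=S_n+\sum_i\pm g_i .\]
Insert a smooth cut-off in $(d,g)$ that equals one near the origin and has small support. Measure
time from the start of the list $\pi$, so that the arrival time $u_{2n-1}$ of the tagged customer
becomes a variable. This change of variables has Jacobian of modulus one.

Let $c_0$ be the later of the two starting times, and $c_{2n-1}$ the earlier of the two finishing
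times. Let $c_1<\dots<c_{2n-2}$ be the other starts of service. Their order is fixed on the support
of the cut-off. The only constraints on the arrival times are that they have the same order as the
starts, and that each waiting customer arrives before his start. If all customers but the first two
wait, integration over their arrival times and $u_{2n-1}$ gives the polynomial
\[P=\int_{c_0}^{c_1}\de u_1\int_{u_1}^{c_2}\de u_2\cdots
\int_{u_{2n-2}}^{c_{2n-1}}(c_{2n-1}-u_{2n-1})\,\de u_{2n-1}.\]
For a customer who does not wait, the corresponding integration is replaced by setting $u_i=c_i$.
The result is again a polynomial in the $c_i$.

Now $c_0-\frac12|d|$, $c_{2n-1}+\frac12|d'|$ and the other $c_i$ are linear in $(d,g,y)$. So what
remains to be integrated is the cut-off times
\[P_0+P_1|d|+P_2|d'|+P_3|d||d'|,\]
where the $P_i$ are polynomials in $(d,g,y)$. The first three terms have smooth integrals over $d$.
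For smooth compactly supported $\chi$, the function $\int\chi(d)|d||d+z|\,\de d$ has second
derivative $2\chi(-z)|z|$. It therefore equals $\frac13\chi(0)|z|^3$ plus a $C^3$ function, also
when $\chi$ depends smoothly on $(g,y)$. If there is an idle period $g_i$, integration over
$g_i>0$ turns $|z|^3$ into a $C^3$ function.

This leaves the case without idle periods, in which $z=S_n$. At $d=d'=0$ we then have
$P_3=-\frac14\,\partial^2P/\partial c_0\partial c_{2n-1}$. This is one quarter of the volume in
\eqref{eq:G}, and summing over $\pi,\pi'$ proves the lemma.
\end{proof}

\begin{Theorem}\label{thm:queue}
For every $k\ge2$, the mean waiting time of the $M/G/k$ queue has no closed form at any stable
$p^*$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:perm}, it suffices to find a kernel that jumps for each $n\ge2$.

\emph{Two servers.} Two chambers $\mathcal C_\epsilon$ whose labels differ only in $\epsilon_n$
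meet along $S_n=0$. By Lemma \ref{lem:wall}, their polynomials differ by
$\frac16GS_n^3+O(S_n^4)$. Hence
\[Q=\tfrac16\,Q_G\,S_n^3+O(S_n^4),\]
where $Q_G$ is the jump of $G$ within the hyperplane $S_n=0$, taken with respect to
$S_1,\dots,S_{n-1}$. We apply Lemma \ref{lem:sign} in this hyperplane, with $n-1$ in place of $n$.

Each volume in \eqref{eq:G} is a polynomial in the ordered numbers $c_i$. At a generic $H$, two of
these coincide only when initial segments of $\pi$ and $\pi'$ carry the same set of labels. Near
$H$ the two numbers are then their average plus and minus $\frac12|\ell|$, where $\ell$ is the sum
of the $x_j$ over those labels. There are at most $n-1$ coincidences, with equality exactly when
$\pi'$ is the primed copy of $\pi$. In that case the coefficient of
$|\ell_1|\cdots|\ell_{n-1}|$ is obtained by applying
\[\prod_{j=1}^{n-1}\frac12\Bigl(\frac\partial{\partial c_{2j}}-\frac\partial{\partial c_{2j-1}}\Bigr)\]
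to the volume and evaluating at $H$.

Differentiation with respect to $c_i$ pins $u_i$ at $c_i$. The volume does not depend on $c_1$.
For $j\ge2$, pinning $u_{2j-1}$ confines $u_{2j}$ to an interval of length
$c_{2j}-c_{2j-1}=0$. So only the term that pins all $u_{2j}$ remains, and the coefficient is
\[2^{1-n}\prod_{j=2}^n(c_{2j-1}-c_{2j-2})=2^{1-n}\prod_{j=2}^nH_{\pi(j)}>0 .\]
The natural order gives $\ell_j=S_j$. Thus $Q_G\ne0$, and the kernel jumps.

\emph{More servers.} Let $k\ge3$, and write $T^{(k)}_q$ for the kernel of order $q$ with $k$
servers. Add to $q$ ordinary customers one long customer, with service time $z$ and arrival time
$-t_0$. We claim that, for fixed $y$,
\begin{equation}\label{eq:long}
T^{(k)}_{q+1}(y,z)=z\bigl(T^{(k-1)}_q(y)-T^{(k)}_q(y)\bigr)+O(1),\qquad z\to\infty .
\end{equation}
Let $\bar y$ be the total work of the ordinary customers. The long customer occupies at most one
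server, so ordinary work is served at rate at least one whenever there is any. Hence nobody waits
longer than $\bar y$, and the integrand of \eqref{eq:kernel} is bounded. Also, every interval
longer than $\bar y$ contains a moment at which no ordinary work is present, whichever customers
are included.

It follows that an ordinary customer $i$ influences the tagged one only if
$t_i\in[0,\bar y]\cup[t_0,t_0+\bar y]$. So the integral over the $t_i$ is bounded uniformly in
$t_0$ and $z$. It vanishes for $t_0>z+2\bar y$, since the long customer then has no influence. For
$2\bar y<t_0<z-\bar y$, the long customer is in service throughout $[-\bar y,\bar y]$. If he is
included, the tagged customer then waits as in the system with $k-1$ servers. For such $t_0$ the
integral over the $t_i$ equals $T_q^{(k-1)}(y)-T_q^{(k)}(y)$. This proves \eqref{eq:long}.

Suppose now that $T^{(k-1)}_q$ jumps at $H$. After a small change of $H$, this point is generic for
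$T_q^{(k)}$ too, and $(H,z)$ is generic for $T^{(k)}_{q+1}$ for all large integers $z$. The chambers
$\mathcal C_\epsilon$ at $(H,z)$ are eventually independent of $z$, and \eqref{eq:long} identifies
the coefficient of $z$ in their polynomials. Hence, in the jump of $T^{(k)}_{q+1}$, the coefficient
of $z$ is the jump of $T^{(k-1)}_q$ minus the jump of $T^{(k)}_q$. So at least one of $T^{(k)}_q$
and $T^{(k)}_{q+1}$ jumps. Induction on $k$ completes the proof.
\end{proof}

\section*{Conclusions}
For two lines with simultaneous Poisson arrivals and claims in a cone, a closed form exists
precisely when the claims are ordered. For the mean waiting time in the $M/G/k$ queue, one exists
only for $k=1$. In particular, the integral equations in the known solutions cannot be replaced by
finitely many Wiener-Hopf factorizations or Cauchy integrals.

These conclusions concern formulas in the sense of Definition \ref{def:cf} that are valid for
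general distributions. They do not exclude convergent iterations, or explicit solutions for
special families such as exponential claims or constant service times.

\appendix
\section{}

\begin{AProposition}\label{prop:quad}
Let $K\ge1$ and fix $C$. In both parts the nodes and weights do not depend on $h$, the sum of the
moduli of the weights is $e^{O(K)}$, and $h$ is any holomorphic function on $\Omega$ with
$|h|\le e^{CK}$.

{\rm(a)} Let $\Omega\subset\mathbb C^d$ be open. Let $\kappa$ be carried by points at distance at
least $\delta$ from the complement of $\Omega$, with
$\int e^{\delta|\zeta|}|\kappa|(\de\zeta)\le e^{CK}$. Then $\int h\,\de\kappa$ is within $e^{-2K}$
of a weighted sum of values of $h$ at $O(K^{3d})$ nodes of modulus $O(K)$.

{\rm(b)} Let $\Omega\subset\mathbb C$ be a neighbourhood of $[0,1]$. Then $h(0)$ is within
$e^{-2K}$ of a weighted sum of values of $h$ at $O(K)$ nodes in any prescribed neighbourhood of $1$.
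\end{AProposition}

\begin{proof}
Let $0<\varepsilon\le\rho<1$. Interpolate a bounded holomorphic function $h$ on the unit disc at the
$l$ points $\varepsilon e^{2\pi ij/l}$. This replaces $z^i$ by $\varepsilon^{i-i'}z^{i'}$, where
$i'$ is the remainder of $i$ modulo $l$. On $|z|\le\rho$ the error is therefore at most
$2\sup|h|\,\rho^l/(1-\rho)$, and the Lagrange basis polynomials are bounded by
$(\rho/\varepsilon)^l$. The same argument on the unit polydisc, with $\varepsilon=\rho=\frac12$,
uses $l^d$ nodes and gives the error $O(2^{-l}\sup|h|)$.

For (a), discard the part of $\kappa$ outside a ball whose radius is a large multiple of $K$.
Divide the rest among $O(K^{2d})$ polydiscs of a fixed small radius, whose doubles lie in $\Omega$.
Interpolate on each of them, with $l$ a large multiple of $K$, and integrate the interpolants.

For (b), shrink $\Omega$ to a bounded simply connected domain. Map it conformally onto the unit
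disc, so that $1$ goes to $0$ and $0$ goes to some $\rho\in(0,1)$. Interpolate with $\varepsilon$
small and $l$ a large multiple of $K$.
\end{proof}

\end{document}
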